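\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[NLS solutions of every mass in the ball]{A short proof that the NLS equation in the ball has solutions of every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B\subset\R^N$ be a ball, $1<p<2^*-1$ and $\rho>0$. Soave recently showed that the problem
\[
-\Delta u+\lambda u=|u|^{p-1}u,\qquad (\lambda,u)\in\R\times H^1_0(B),\qquad \int_B u^2\,dx=\rho
\]
has infinitely many radial solutions, and a non-radial one if $N\ge4$ and $p\ge1+4/N$. We give a short, self-contained proof. The asymptotic analysis of the Lane--Emden equation is replaced by the Pohozaev identity and by an elementary comparison of crossing times.
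\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a ball in $\R^N$, $N\ge1$, and let $\rho>0$. This note concerns the pairs $(\lambda,u)\in\R\times H^1_0(B)$ which solve
\begin{equation}\label{eq}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-1}u & \text{in } B\\
u=0 & \text{on }\pa B
\end{cases}
\end{equation}
and have mass
\begin{equation}\label{mass}
\int_B u^2\,dx=\rho .
\end{equation}
We always assume that $1<p<2^*-1$, which means $p>1$ and $(N-2)p<N+2$.

Each such pair gives a standing wave $e^{i\lambda t}u(x)$ of the focusing nonlinear Schr\"odinger equation, for which the mass is a conserved quantity. The profiles $u$ are the critical points of
\begin{equation}\label{J}
J(u):=\int_B|\nabla u|^2\,dx-\frac{2}{p+1}\int_B|u|^{p+1}\,dx
\end{equation}
under the constraint \eqref{mass}, and the frequency $\lambda$ is a Lagrange multiplier. If $p<1+4/N$ one can simply minimize $J$. If $p\ge1+4/N$ and $\rho$ is large this fails, and there is not even a positive solution, as shown by Noris, Tavares and Verzini \cite{NTV}. Pierotti and Verzini \cite{PV} proved that for these exponents a bound on the Morse index forces a bound on the mass. They also reached every mass for $p<1+4/(N-1)$, by reflecting local minimizers on thin sectors.

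The whole subcritical range was settled by Soave \cite{So}. He follows the branch of radial solutions with $j$ nodal regions, along which the mass passes from $0$ to that of the $j$-th radial solution of the Lane--Emden problem ($\lambda=0$). The difficulty is to show that the latter mass diverges with $j$. In \cite{So} this is done through an Emden--Fowler transformation, a study of the transformed energy which treats $N=1$, $N=2$ and $N\ge3$ separately, and a proof in energy-angle variables that the transformed solution approaches a periodic one with asymptotic phase.

Two later papers complete the picture. J.~Wang and Yin \cite{WY} proved that the masses of radial solutions are bounded when $N\ge3$ and $p\ge2^*-1$. Q.~Wang and Chang \cite{WC} found infinitely many solutions of any mass in any bounded Lipschitz domain, for $p\ge1+4/N$ up to and including the Sobolev exponent. Working on a half-ball, they deduced that $B$ carries infinitely many non-radial solutions whenever $N\ge2$. Their proof combines Galerkin approximation, penalization, Morse index estimates and bounds of Cwikel--Lieb--Rozenblum type, and their statements do not concern radial solutions or their zeros.

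Our aim is an elementary proof of \cite[Theorem 1.1]{So}, which is contained in the following statement.

\begin{theorem}\label{main}
Let $N\ge1$, $1<p<2^*-1$ and $\rho>0$.
\begin{itemize}
\item[($i$)] For every sufficiently large integer $j$, problem \eqref{eq}--\eqref{mass} has a radial solution with frequency $\lambda_j<0$ whose profile has exactly $j-1$ interior zeros, all simple.
\item[($ii$)] If $N\ge4$, problem \eqref{eq}--\eqref{mass} has a sequence of non-radial solutions whose frequencies tend to $-\infty$.
\end{itemize}
\end{theorem}

Part ($i$) is proved in Section \ref{sec:rad}. We keep the shooting scheme of \cite{So} and replace its main estimate. A radial Lane--Emden solution describes a damped particle in a potential well. By the Pohozaev identity, a particle released from a great height still has large energy at $r=1$; this use of the identity goes back to Castro and Kurepa \cite{CK}. We then observe that such a particle spends little time near the bottom of the well, because each passage through the bottom is faster than the excursion which follows it (Lemma \ref{lem:cross}). So the solution is large on most of $B$, and its mass is large. The argument is the same in all dimensions. It also yields the oscillation of Lane--Emden solutions, which in \cite{So} is quoted from the literature. A related one-dimensional step, passing from large amplitude to large mass by an ODE argument, appears in the work of Galant and Weth on metric graphs \cite{GW}.

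Part ($ii$) is proved in Section \ref{sec:nonrad}. The ideas there are known: local minimization on sectors comes from \cite{PV}, and the use of sectors in several planes from \cite{So}. We note that two planes always suffice, and that the existence theorem of \cite{PV} can then be replaced by one application of the Gagliardo--Nirenberg inequality.

\begin{remark}
The contribution of this note is the proof. Part ($i$) is what the argument of \cite{So} gives, and for $p\ge1+4/N$ the existence of infinitely many non-radial solutions is known from \cite[Corollary 1.3]{WC}. The sharp growth rate of the Lane--Emden masses found in \cite{So} is not needed for Theorem \ref{main}; we return to it in Remark \ref{rem:rate}.
\end{remark}

The dilation $u\mapsto a^{-2/(p-1)}u(\cdot/a)$ multiplies the radius of the ball by $a$, the frequency by $a^{-2}$ and the mass by $a^{N-4/(p-1)}$. As $\rho$ is arbitrary, from now on $B$ is the unit ball centered at $0$. We identify radial functions with their profiles, and write $\|\cdot\|_q$ for the $L^q$ norm.

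\section{Proof of Theorem \ref{main} -- radial solutions}\label{sec:rad}

For $s\in[0,1]$, let $v_s$ solve
\begin{equation}\label{ivp}
\begin{cases}
v_s''+\frac{N-1}{r}v_s'+(1-s)v_s+s|v_s|^{p-1}v_s=0 & \text{for } r>0\\
v_s(0)=1,\qquad v_s'(0)=0 .
\end{cases}
\end{equation}
This is the family of \cite{So}, rescaled so that the linear equation is an endpoint and no limit has to be taken. We use only the standard facts about \eqref{ivp}. The solution is unique, and it is global because its energy is nonincreasing. It depends continuously on $s$ in $C^1_{\rm loc}([0,+\infty))$. Its zeros are simple, by uniqueness, and so have no finite accumulation point.

For $R>0$ we set
\[
w_R(r):=R^{\frac2{p-1}}v_1(Rr),
\]
which solves the same Lane--Emden equation as $v_1$. We shall prove that
\begin{equation}\label{claim1}
\int_B w_R^2\,dx\to+\infty\qquad\text{as } R\to+\infty,
\end{equation}
and that
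\begin{equation}\label{claim2}
v_s \text{ has infinitely many zeros, for every } s\in[0,1].
\end{equation}

Let us first see how these claims give Theorem \ref{main}-($i$). Let $R_j(s)$ be the $j$-th zero of $v_s$. Since $v_s(0)=1$ and all zeros are simple, $R_j$ is continuous on $[0,1]$. The function
\[
u_{j,s}(x):=\big(sR_j(s)^2\big)^{\frac1{p-1}}\,v_s\big(R_j(s)|x|\big)
\]
solves \eqref{eq} with $\lambda=-(1-s)R_j(s)^2$, and its mass $M_j(s)$ is continuous on $[0,1]$. At the endpoints we have $u_{j,0}=0$ and $u_{j,1}=w_{R_j(1)}$. Since $R_j(1)\to+\infty$, claim \eqref{claim1} gives
\[
M_j(0)=0<\rho<M_j(1)\qquad\text{for all large } j .
\]
Hence $M_j(s)=\rho$ for some $s\in(0,1)$. The corresponding $u_{j,s}$ has negative frequency and exactly $j-1$ zeros in $(0,1)$, all simple, as required.

\subsection{Behavior of $w_R$ as $R\to+\infty$}
Let
\[
F(t):=\frac{|t|^{p+1}}{p+1},\qquad E_R:=\frac12|w_R'|^2+F(w_R).
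\]

\noindent\textbf{Step 1) The energy is large.}

\begin{lemma}\label{lem:energy}
The function $E_R$ is nonincreasing, and $E_R(1)\to+\infty$ as $R\to+\infty$.
\end{lemma}

\begin{proof}
The equation gives
\[
E_R'=-\frac{N-1}{r}|w_R'|^2\le0,\qquad
\big(r^{N-1}w_Rw_R'\big)'=r^{N-1}\big(|w_R'|^2-|w_R|^{p+1}\big),
\]
and therefore the Pohozaev identity
\[
\Big(r^NE_R+\frac{N-2}{2}r^{N-1}w_Rw_R'\Big)'=\sigma r^{N-1}|w_R|^{p+1},
\qquad \sigma:=\frac{N}{p+1}-\frac{N-2}{2}.
\]
We integrate over $(0,1)$ and put $\delta:=\frac{2(p+1)}{p-1}-N$. Since $w_R'(0)=0$,
\begin{equation}\label{poh}
\begin{split}
E_R(1)+\frac{N-2}{2}w_R(1)w_R'(1)&=\sigma\int_0^1|w_R|^{p+1}r^{N-1}\,dr\\
&=\sigma R^{\delta}\int_0^R|v_1|^{p+1}r^{N-1}\,dr .
\end{split}
\end{equation}
Both $\sigma$ and $\delta$ are positive, because $(N-2)p<N+2$. So the right hand side tends to $+\infty$. This forces $|w_R(1)|+|w_R'(1)|\to+\infty$, that is, $E_R(1)\to+\infty$.
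\end{proof}

\noindent\textbf{Step 2) Comparison of crossing times.} The next lemma does not use the equation, but only the monotonicity of the energy.

\begin{lemma}\label{lem:cross}
Let $0<K<L$ and $w\in C^1([0,1])$. Suppose that $E:=\frac12|w'|^2+F(w)$ is nonincreasing and that $E(1)=F(L)$. Then
\[
\big|\{r\in(0,1):|w(r)|<K\}\big|\le\frac KL+\frac{2K}{\sqrt{2(F(L)-F(K))}} .
\]
\end{lemma}

\begin{proof}
Since $E\ge F(L)$, we have $|w|\ge L$ at every critical point of $w$, and
\[
|w'|\ge c:=\sqrt{2(F(L)-F(K))}>0\qquad\text{wherever } |w|\le K.
\]
Thus $w$ meets the levels $\pm K$ transversally and finitely many times. The set in the statement, if not empty, is then a union of intervals $(a_i,b_i)$ with $a_1<b_1<a_2<\dots<b_n$. On each of them $w$ is monotone and covers a distance of at most $2K$. In particular $b_n-a_n\le2K/c$.

Let now $i<n$. On $[b_i,a_{i+1}]$ the function $|w|$ leaves the value $K$, reaches a maximum, which is at least $L$, and comes back to $K$. So there $w$ covers a distance of at least $2(L-K)$. To compare the speeds, put $m:=|w'(b_i)|$ and recall that $\frac12|w'|^2=E-F(w)$:
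\begin{align*}
&\text{on } (a_i,b_i): && E\ge E(b_i)\ \text{ and }\ F(w)\le F(K), &&\text{so } |w'|\ge m;\\
&\text{on } (b_i,a_{i+1}): && E\le E(b_i)\ \text{ and }\ F(w)\ge F(K), &&\text{so } |w'|\le m.
\end{align*}
Hence $b_i-a_i\le2K/m$ and $a_{i+1}-b_i\ge2(L-K)/m$, which together give
\[
b_i-a_i\le\frac KL\,(a_{i+1}-a_i).
\]
The sum of the right hand sides over $i<n$ is at most $K/L$.
\end{proof}

\noindent\textbf{Step 3) Divergence of the mass.} Claim \eqref{claim1} is the case $g(t)=t^2$, $\varphi\equiv1$ of the following result.

\begin{proposition}\label{prop}
Let $g\in C([0,+\infty))$ tend to $+\infty$ at infinity, and let $\varphi\in L^\infty(B)$ be nonnegative with $\int_B\varphi\,dx>0$. Then
\[
\int_B g(|w_R|)\,\varphi\,dx\to+\infty\qquad\text{as } R\to+\infty .
\]
\end{proposition}

\begin{proof}
Fix $K>0$ and write $E_R(1)=F(L)$ with $L>0$. By Lemma \ref{lem:energy}, $L\to+\infty$ as $R\to+\infty$. By Lemma \ref{lem:cross}, the measure of $\{r\in(0,1):|w_R|<K\}$ tends to $0$, and then so does the measure of $\{x\in B:|w_R|<K\}$. As $g$ is bounded below,
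\[
\liminf_{R\to+\infty}\int_B g(|w_R|)\,\varphi\,dx\ge\inf_{t\ge K}g(t)\int_B\varphi\,dx .
\]
Now let $K\to+\infty$.
\end{proof}

\subsection{Oscillation of $v_s$}
To prove \eqref{claim2} we test the equation against a first eigenfunction, in the usual way. Fix a ball $D$ with $\overline D\subset B\setminus\{0\}$. Let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in $D$, and let $\varphi$ be a positive eigenfunction, extended by zero to $B$.

Suppose that $v_s$ has finitely many zeros. Then, for all large $R$, the function $z(x):=R^{2/(p-1)}|v_s(R|x|)|$ is positive on $\overline D$ and satisfies $-\Delta z=(1-s)R^2z+sz^p$ there. Since $\pa_\nu\varphi\le0$ on $\pa D$, Green's formula gives
\[
\int_D\big((1-s)R^2z+sz^p-\Lambda z\big)\varphi\,dx=\int_{\pa D}z\,\pa_\nu\varphi\le0 .
\]
If $s<1$, this is false as soon as $(1-s)R^2>\Lambda$. If $s=1$, then $z=|w_R|$, and it contradicts Proposition \ref{prop} with $g(t)=t^p-\Lambda t$. This proves \eqref{claim2}, and with it Theorem \ref{main}-($i$). \qed

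\begin{remark}\label{rem:rate}
Lemma \ref{lem:cross} captures the correct order of the mass. Let $U_j:=u_{j,1}$. Since $U_j(1)=0$, identity \eqref{poh} shows that the corresponding $L$ is a fixed multiple of $\|U_j\|_{p+1}$. For $K=L/2$ the bound in the lemma is $\frac12+O(L^{-(p-1)/2})$. So for large $j$ we have $|U_j|\ge L/2$ on a set of radii of measure at least $1/3$, and therefore on a subset of $B$ of measure at least $3^{-N}|B|$. Together with H\"older's inequality, this yields
\[
\|U_j\|_2\asymp\|U_j\|_{p+1}.
\]
Kajikiya's estimate $\|U_j\|_{p+1}^{p+1}=\|\nabla U_j\|_2^2\asymp j^{2(p+1)/(p-1)}$ (see \cite{Ka} and \cite[Remark 2.1]{So}) then gives $\|U_j\|_2^2\asymp j^{4/(p-1)}$, which is \cite[Proposition 2.5]{So}.
\end{remark}

\section{Proof of Theorem \ref{main} -- non-radial solutions}\label{sec:nonrad}

Let $N\ge4$, and put $z_1:=x_1+ix_2$, $z_2:=x_3+ix_4$. For a large integer $k$, consider
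\[
h(x):=\im(z_1^k)\,\im(z_2^k),
\]
a harmonic polynomial which is homogeneous of degree $2k$. Its zero set consists of $2k$ hyperplanes, which cut $B$ into $4k^2$ convex cells. The reflections in these hyperplanes change the sign of $h$, and the group they generate permutes the cells transitively. Let $X_k$ be the closed subspace of $H^1_0(B)$ formed by the functions which are odd under each of these reflections. Its only radial element is $0$. We shall minimize the functional \eqref{J} on
\[
A_k:=\big\{u\in X_k:\ \|u\|_2^2=\rho,\ \ \|\nabla u\|_2^2\le10k^2\rho\big\}.
\]

We first exhibit a competitor. Let $\psi:=c\,(1-|x|^2)h\in X_k$, with $c>0$ such that $\|\psi\|_2^2=\rho$. With $n:=N+4k$ we have $-\Delta\psi=2nc\,h$, so that for large $k$
\begin{equation}\label{test}
\frac{\|\nabla\psi\|_2^2}{\rho}
=2n\,\frac{\int_0^1(1-r^2)r^{n-1}\,dr}{\int_0^1(1-r^2)^2r^{n-1}\,dr}
=\frac{n(n+4)}{2}\le9k^2 .
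\end{equation}

Next we show that the nonlinear term is negligible on $A_k$. Recall the Gagliardo--Nirenberg inequality
\[
\|f\|_{p+1}^{p+1}\le C_{N,p}\,\|\nabla f\|_2^{p+1-\tau}\,\|f\|_2^{\tau}
\quad\text{for } f\in H^1(\R^N),\qquad \tau:=p+1-\frac{N(p-1)}2>0 .
\]
Any $u\in A_k$ has zero trace on the hyperplanes. Hence its restriction $f$ to one cell, extended by zero, lies in $H^1(\R^N)$. By symmetry, $\|f\|_2^2=\rho/(4k^2)$ and $\|\nabla f\|_2^2\le5\rho/2$. Therefore
\begin{equation}\label{small}
\|u\|_{p+1}^{p+1}=4k^2\|f\|_{p+1}^{p+1}\le Ck^{2-\tau}\qquad\text{for every } u\in A_k,
\end{equation}
where $C$ depends only on $N$, $p$ and $\rho$.

Since $H^1_0(B)$ embeds compactly in $L^2(B)$ and in $L^{p+1}(B)$, the set $A_k$ is weakly compact and $J$ attains its minimum on it, say at $u_k$. From $J(u_k)\le J(\psi)\le\|\nabla\psi\|_2^2$, \eqref{test} and \eqref{small} we get
\[
\|\nabla u_k\|_2^2\le9k^2\rho+Ck^{2-\tau}<10k^2\rho
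\]
for large $k$. So $u_k$ is a local minimizer of $J$ in $X_k$ under the sole constraint \eqref{mass}. By the Lagrange multiplier rule, there is $\mu_k\in\R$ such that
\[
u_k+(-\Delta)^{-1}\big(\mu_ku_k-|u_k|^{p-1}u_k\big)
\]
is orthogonal to $X_k$ in $H^1_0(B)$. This function is odd under each of the reflections, so it also belongs to $X_k$, and must vanish (an instance of symmetric criticality \cite{Pa}). Thus $(\mu_k,u_k)$ is a non-radial solution of \eqref{eq}--\eqref{mass}.

Finally, $u_k$ vanishes where $\arg z_1$ is a multiple of $\pi/k$. The one-dimensional Poincar\'e inequality, on circular arcs of length at most $\pi/k$, gives $\|\nabla u_k\|_2^2\ge k^2\rho$. Testing \eqref{eq} with $u_k$ and using \eqref{small}, we conclude that
\[
\mu_k\rho=\|u_k\|_{p+1}^{p+1}-\|\nabla u_k\|_2^2\le Ck^{2-\tau}-k^2\rho\to-\infty .
\]
This proves Theorem \ref{main}-($ii$). \qed

\begin{thebibliography}{9}

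\bibitem{CK}
A.~Castro and A.~Kurepa,
\emph{Infinitely many radially symmetric solutions to a superlinear Dirichlet problem in a ball},
Proc. Amer. Math. Soc. \textbf{101} (1987), 57--64.

\bibitem{GW}
D.~Galant and T.~Weth,
\emph{Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems},
preprint (2026), arXiv:2601.10941.

\bibitem{Ka}
R.~Kajikiya,
\emph{Sobolev norms of radially symmetric oscillatory solutions for superlinear elliptic equations},
Hiroshima Math. J. \textbf{20} (1990), 259--276.

\bibitem{NTV}
B.~Noris, H.~Tavares and G.~Verzini,
\emph{Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains},
Anal. PDE \textbf{7} (2014), 1807--1838.

\bibitem{Pa}
R.~S.~Palais,
\emph{The principle of symmetric criticality},
Comm. Math. Phys. \textbf{69} (1979), 19--30.

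\bibitem{PV}
D.~Pierotti and G.~Verzini,
\emph{Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains},
Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~133.

\bibitem{So}
N.~Soave,
\emph{Normalized solutions to the NLS equation in the ball for any prescribed mass},
preprint (2026), arXiv:2609.15141.

\bibitem{WY}
J.~Wang and Z.~Yin,
\emph{Normalized solutions to critical and supercritical Schr\"odinger equations in a ball},
preprint (2026), arXiv:2610.04935.

\bibitem{WC}
Q.~Wang and X.~Chang,
\emph{Infinitely many sign-changing solutions with arbitrary prescribed mass for the nonlinear Schr\"odinger equation on bounded domains},
preprint (2026), arXiv:2612.31297.

\end{thebibliography}

\end{document}
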